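\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Cl}{{\mathcal{C}\!\ell}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ld}{\ell_{\mathrm{diag}}}
\newcommand{\bw}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\SYD}{SYD}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
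\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Syzygies of the maximal Clifford space]{Syzygies of the maximal Clifford space\\ and symmetric binary matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kuznetsov proved that the simple module over the coordinate algebra of the maximal Clifford space
has a free resolution indexed by symmetric Young diagrams.
We give an elementary proof.
Counting the ones in a symmetric matrix of zeros and ones shows that
any diagram occurring in the minimal resolution is dominated by its transpose, and also dominates it.
The equality case of the same count gives the multiplicities and the homological degrees.
The Clifford--Koszul complex is then obtained by sheafification.
\end{abstract}

\maketitle

\section{Introduction}

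A linear system of quadrics carries a sheaf of even Clifford algebras,
which governs the derived category of the intersection of the quadrics~\cite{K08}.
In~\cite{K25} Kuznetsov studied the noncommutative varieties that arise in this way
from systems without base points, and called them {\sf Clifford spaces}.
The central result of that paper describes the syzygies of the Clifford space of the system of all quadrics.
The purpose of this note is to give a simpler proof of this result.

\subsection{The maximal Clifford space}

Let~$V$ be a vector space of dimension~$n \ge 1$,
and let~$\Cl_i$ be the Clifford sheaves on~$\PP(\Sym^2V^\vee)$, see~\S\ref{ss:sheaves}.
The {\sf maximal Clifford space} is the pair~$(\PP(\Sym^2V^\vee),\Cl_0)$, and its coordinate algebra is
\begin{equation*}
\bB \coloneqq \bigoplus_{i \ge 0} \Hom_{\Cl_0}(\Cl_0,\Cl_i).
\end{equation*}
For a Young diagram~$\alpha$ we write~$|\alpha|$ for its size, $\ld(\alpha)$ for the number of its diagonal boxes,
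$\alpha^T$ for its transpose, and~$\Sigma^\alpha$ for its Schur functor.
Let~$\SYD_n$ be the set of diagrams that have at most~$n$ rows and are {\sf symmetric}, i.e., satisfy~$\alpha = \alpha^T$.

\begin{theorem}[{\cite[Theorem~1.2]{K25}}]
\label{thm:main}
The module~$\kk = \bB/\bB_{\ge 1}$ has a $\GL(V)$-equivariant graded free resolution
\begin{equation}
\label{eq:resolution}
0 \to \bF_{n(n+1)/2} \to \dots \to \bF_1 \to \bF_0 \to \kk \to 0
\end{equation}
with terms
\begin{equation*}
\bF_i = \bigoplus_{\substack{\alpha \in \SYD_n\\ |\alpha| + \ld(\alpha) = 2i}} \Sigma^\alpha V \otimes \bB(-|\alpha|).
\end{equation*}
\end{theorem}

In Corollary~\ref{cor:ck} we also recover the sheaf version of this theorem, \cite[Theorem~3.6]{K25},
including its description of the differentials.
No result of~\cite{K25} is used.

\subsection{Earlier proofs}

The proof in~\cite{K25} starts from a resolution on~$\Gr(n,2n)$ of the spinor line bundle of the orthogonal Grassmannian.
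This resolution was obtained in~\cite{FK18} from the resolution of the diagonal and the Borel--Bott--Weil theorem.
It is restricted to the graphs of quadratic forms and descended to~$\PP(\Sym^2V^\vee)$,
and its differentials are then shown to be $\Cl_0$-linear.

A shorter proof can be assembled from older work.
The algebra~$\bB$ is the enveloping algebra of the Lie superalgebra~$V \oplus \Sym^2V$ with~$V$ odd,
known as a parastatistics algebra~\cite{LP}.
Its syzygies are therefore the homology of the Chevalley--Eilenberg complex
\begin{equation}
\label{eq:k}
\bK \coloneqq \bw\bullet(\Sym^2V) \otimes \Sym^\bullet V;
\end{equation}
for even~$V$ the analogous reduction is explained in~\cite{DP}.
The complex~$\bK$ is dual to the Koszul complex of all quadrics in a polynomial ring,
whose homology was found by J\'ozefiak and Weyman~\cite{JW}.
Their theorem is equivalent to Bouc's theorem on the matching complex~\cite{Bouc}, see~\cite{KRW}.
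This homology, or its counterpart for even~$V$, can also be computed
from Kostant's theorem~\cite{GKT} or from a BGG resolution~\cite[\S4.2]{Kap}.

The simplest earlier computation we know is the Laplacian method of Sigg~\cite{Sigg} and Dong--Wachs~\cite{DW},
see also~\cite[\S2.4]{Wachs}.
One identifies homology with the kernel of a Laplacian, expresses the Laplacian through a central element,
and evaluates this element on irreducible representations.
One then lists the irreducible summands of the complex, using Littlewood's decomposition of~$\bw\bullet(\Sym^2V)$ and Pieri's rule,
and checks which of them have eigenvalue zero.

\subsection{The two inequalities}

Our computation needs none of these steps.
If a Young diagram~$\alpha$ is the sequence of row sums of a symmetric matrix of zeros and ones,
then~$\alpha \preceq \alpha^T$ in the dominance order.
We apply this twice to a summand~$\Sigma^\alpha V$ of the homology of~$\bK$.
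\begin{itemize}
\item
Cancelling the squares of the variables in~$\bK$ leaves a complex with a basis indexed by such matrices.
Hence~$\alpha \preceq \alpha^T$.
\item
Transposing all diagrams in the character of~$\bK$ gives the generating function of such matrices.
Hence~$\alpha^T \preceq \alpha$.
\end{itemize}
Thus~$\alpha$ is symmetric.
Conversely, a symmetric diagram comes from exactly one matrix, namely the diagram itself filled with ones,
so its weight survives in homology.

The ingredients are classical.
The inequality is the easy half of the Gale--Ryser theorem~\cite{Gale,Ryser}.
For the link between degree sequences of graphs and highest weights in exterior powers see~\cite{KR},
and for transposition as a tool in the homology of nilpotent Lie superalgebras see~\cite[\S3]{Sam}.
Trapping a diagram between two dominance bounds is familiar from the construction of the irreducible representations of symmetric groups.
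What appears to be new is that the two bounds above suffice to compute the homology.
This argument occupies Section~\ref{sec:syzygies}.
Section~\ref{sec:algebra} is the standard reduction to~$\bK$, which the Laplacian method needs as well;
we prove it for completeness.

\subsection*{Conventions}

The base field~$\kk$ has characteristic zero.
Modules are right modules; the choice of side is immaterial, because by~\S\ref{ss:sheaves} the algebra~$\bB$
has an equivariant anti-involution fixing~$V$.
Weights are taken with respect to a fixed basis~$v_1,\dots,v_n$ of~$V$.

\section{The coordinate algebra}
\label{sec:algebra}

\subsection{Clifford sheaves}
\label{ss:sheaves}

Let~$\bS \coloneqq \Sym^\bullet(\Sym^2V)$ be the homogeneous coordinate ring of~$\PP(\Sym^2V^\vee)$.
Let~$\bC$ be the Clifford algebra of the universal quadratic form.
It is generated over the central subalgebra~$\bS$ by~$V$,
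with the relations that the square of each~$v \in V$ equals~$v \cdot v \in \Sym^2V$.
We grade it by putting~$V$ in degree~$1$ and~$\Sym^2V$ in degree~$2$.

By the basis theorem for Clifford algebras~\cite[\S9, no.~3]{Bour},
the products~$v_{i_1} \cdots v_{i_p}$ with~$i_1 < \dots < i_p$ form an $\bS$-basis of~$\bC$.
So antisymmetrization gives an equivariant isomorphism of graded $\bS$-modules
\begin{equation}
\label{eq:pbw}
\bC \cong \bw\bullet V \otimes \bS.
\end{equation}
The {\sf Clifford sheaf}
\begin{equation*}
\Cl_i = \bigoplus_{s \in \ZZ} \bw{i-2s}V \otimes \cO(s)
\end{equation*}
is the sheaf associated with the $\bS$-module~$\bigoplus_s \bC_{i+2s}$,
and the Clifford multiplication of these sheaves is the one induced from~$\bC$.
Taking global sections gives~$\bB_i = \rH^0(\Cl_i) = \bC_i$ for~$i \ge 0$
(this includes the case~$n = 1$, where only~$s \ge 0$ occurs).
Thus~$\bB = \bC$ as graded algebras.

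In particular, $\bB$ is free over~$\bS$, the central elements
\begin{equation*}
z_{ii} \coloneqq v_i^2,
\qquad
z_{ij} \coloneqq v_iv_j + v_jv_i \quad (i < j)
\end{equation*}
form a basis of~$\Sym^2V \subset \bB_2$, and the quotient of~$\bB$ by the ideal they generate is the exterior algebra~$\bw\bullet V$.

\begin{remark}
By~\eqref{eq:pbw} the character of~$\bB$ is~$\prod_i(1-x_i)^{-1}\prod_{i<j}(1-x_ix_j)^{-1}$.
A classical identity~\cite[I.5, Example~4]{Mac} says that this is the sum of all Schur polynomials.
So~$\bB$ contains every irreducible polynomial representation of~$\GL(V)$ once, which is~\cite[Theorem~1.1]{K25}.
This description is well known for parastatistics algebras~\cite{LP,DP}, and we will not need it.
\end{remark}

\subsection{The Chevalley--Eilenberg complex}

In the space~$\bK$ of~\eqref{eq:k} we denote by~$e_{ij}$, $i \le j$, the copy of~$z_{ij}$ in the exterior factor,
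and by~$y_i$ the copy of~$v_i$ in the symmetric factor.
All these generators have {\sf homological degree}~$1$, while the {\sf internal degree} is~$2$ for~$e_{ij}$ and~$1$ for~$y_i$.
Put~$\partial_i \coloneqq \partial/\partial y_i$ and
\begin{equation*}
\delta \coloneqq -\sum_{i \le j} e_{ij}\,\partial_i\partial_j \colon \bK \to \bK.
\end{equation*}
This operator squares to zero, preserves weights, and lowers the homological degree by one.

\begin{proposition}
\label{prop:ce}
The differential~$\delta$ is $\GL(V)$-equivariant,
and the $\bB$-module~$\kk$ has an equivariant graded free resolution with terms~$\rH_i(\bK) \otimes \bB$.
\end{proposition}

\begin{proof}
Let~$\iota_{ij}$ be the contraction dual to~$e_{ij}$, and let~$\epsilon$ act on~$\bw{r}(\Sym^2V)$ by~$(-1)^r$.
On the free module~$\bK \otimes \bB$ consider the operators
\begin{equation*}
\rd' \coloneqq \sum_i \epsilon\,\partial_i \otimes v_i,
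\qquad
\rd'' \coloneqq \sum_{i \le j} \iota_{ij} \otimes z_{ij},
\qquad
\rd \coloneqq \rd' + \rd'' + \delta,
\end{equation*}
where~$v_i$ and~$z_{ij}$ act by left multiplication.
The operator~$\rd''$ is the usual Koszul differential.
The tensor~$\sum \partial_i \otimes v_i$ is invariant, hence so is its square~$\sum_{i \le j}\partial_i\partial_j \otimes z_{ij}$.
Therefore all three summands of~$\rd$ are equivariant.
We have~$\rd^2 = 0$, because~$\rd''$ and~$\delta$ square to zero and anticommute with~$\rd'$, while
\begin{equation*}
(\rd')^2 = \sum_{i \le j} \partial_i\partial_j \otimes z_{ij} = -(\rd''\delta + \delta\rd'').
\end{equation*}

Setting all~$e_{ij}$ and~$z_{ij}$ to zero defines a morphism of complexes
\begin{equation}
\label{eq:de-rham}
(\bK \otimes \bB,\ \rd) \to \Big(\Sym^\bullet V \otimes \bw\bullet V,\ \sum_i \partial_i \otimes v_i\Big).
\end{equation}
Filter both sides by the degree in the~$y_i$; the filtrations are finite in each internal degree.
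The associated graded morphism is the tensor product of~$\Sym^\bullet V$
with the augmentation of the Koszul complex~$(\bw\bullet(\Sym^2V) \otimes \bB, \rd'') \to \bw\bullet V$.
This is a quasi-isomorphism since~$\bB$ is free over~$\bS$, and hence so is~\eqref{eq:de-rham}.
The target of~\eqref{eq:de-rham} is the polynomial de Rham complex, whose homology consists of the constants.
Thus~$\bK \otimes \bB$ resolves~$\kk$, and its reduction modulo~$\bB_{\ge 1}$ is~$(\bK,\delta)$.

It remains to pass to a minimal resolution.
Given an equivariant nonnegatively graded module~$N$, complete reducibility provides
a graded $\GL(V)$-stable complement~$E$ to~$N\bB_{\ge 1}$ in~$N$.
The map~$E \otimes \bB \to N$ is surjective, and its kernel lies in~$E \otimes \bB_{\ge 1}$.
Iterating from~$N = \kk$, we get an equivariant resolution~$E_\bullet \otimes \bB$ whose differentials vanish modulo~$\bB_{\ge 1}$.
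Both resolutions consist of projective equivariant modules, so they are equivariantly homotopy equivalent.
Reducing modulo~$\bB_{\ge 1}$ gives~$E_i \cong \rH_i(\bK)$.
\end{proof}

\section{The syzygies}
\label{sec:syzygies}

In this section we compute~$\rH_\bullet(\bK)$.
For Young diagrams of the same size we write~$\alpha \preceq \beta$
if~$\alpha_1 + \dots + \alpha_k \le \beta_1 + \dots + \beta_k$ for all~$k$.
We use three textbook facts, see~\cite[I, (1.11), (2.13), (3.8), (5.12), (6.5)]{Mac}.
\begin{enumerate}
\item[(a)]
If~$\alpha \preceq \beta$ then~$\beta^T \preceq \alpha^T$.
\item[(b)]
The Schur function~$s_\beta$, which is the character of~$\Sigma^\beta$, has nonnegative coefficients and contains the monomial~$x^\beta$.
If it contains~$x^\alpha$ for a Young diagram~$\alpha$, then~$\alpha \preceq \beta$.
\item[(c)]
Let~$p_m = \sum_i x_i^m$.
The automorphism~$\omega$ of the ring of symmetric functions defined by~$\omega(p_m) = (-1)^{m-1}p_m$
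takes~$s_\beta$ to~$s_{\beta^T}$.
\end{enumerate}

\subsection{Binary matrices}

A matrix is {\sf binary} if all its entries are~$0$ or~$1$.
We write~$r(M)$ for the sequence of row sums of~$M$, ignoring trailing zeros.
For a Young diagram~$\alpha$, let~$M_\alpha$ be the binary matrix whose ones occupy the boxes of~$\alpha$.

\begin{lemma}
\label{lem:count}
Let~$M$ be a symmetric binary matrix such that~$\alpha = r(M)$ is a Young diagram.
Then~$\alpha \preceq \alpha^T$.
If~$\alpha = \alpha^T$, then~$M = M_\alpha$.
\end{lemma}

\begin{proof}
By symmetry, column~$j$ of~$M$ contains~$\alpha_j$ ones, and at most~$\min(k,\alpha_j)$ of them lie in the first~$k$ rows.
Summing over~$j$ we get
\begin{equation*}
\alpha_1 + \dots + \alpha_k \le \sum_j \min(k,\alpha_j) = \alpha^T_1 + \dots + \alpha^T_k.
\end{equation*}
If~$\alpha = \alpha^T$, the bound is attained for all~$j$ and~$k$.
Taking~$k = \alpha_j$, we see that the ones of column~$j$ fill its top~$\alpha_j$ places, so~$M = M_{\alpha^T} = M_\alpha$.
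\end{proof}

\subsection{Cancellation and transposition}

To a symmetric binary $n \times n$ matrix~$M$ we attach the monomial
\begin{equation*}
u_M \coloneqq \bigwedge_{i<j,\ M_{ij} = 1} e_{ij} \ \otimes \prod_{M_{ii} = 1} y_i \ \in\ \bK,
\end{equation*}
with the~$e_{ij}$ in lexicographic order.
Its weight is~$r(M)$, and its homological degree is the number of ones of~$M$ on or above the diagonal.
The~$u_M$ are exactly the monomials divisible by no~$e_{ii}$ and no~$y_i^2$, so they span a subcomplex~$\bK' \subset \bK$.
It is not $\GL(V)$-stable in general, but it is the direct sum of its weight subcomplexes.

\begin{lemma}
\label{lem:cancel}
The inclusion~$\bK' \subset \bK$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Filter both complexes by the number of factors~$e_{ij}$ with~$i < j$.
The filtration is finite, and the associated graded differential is~$-\sum_i e_{ii}\partial_i^2$.
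So the associated graded complex of~$\bK$ is the tensor product of
the exterior algebra on the~$e_{ij}$, $i < j$, with zero differential, and the~$n$ complexes
\begin{equation*}
\kk[y_i] \xrightarrow{\ -e_{ii}\partial_i^2\ } e_{ii}\,\kk[y_i].
\end{equation*}
Each of these maps is surjective, with kernel spanned by~$1$ and~$y_i$.
By the K\"unneth formula the inclusion is a quasi-isomorphism on the associated graded complexes, and the lemma follows.
\end{proof}

\begin{lemma}
\label{lem:transpose}
If~$\Sigma^\alpha V$ is a nonzero summand of~$\bK$, then~$\alpha^T = r(M)$
for a symmetric binary matrix~$M$, possibly of size larger than~$n$.
\end{lemma}

\begin{proof}
Consider the following series in infinitely many variables:
\begin{equation*}
\Phi \coloneqq \prod_i \frac1{1-x_i}\,\prod_{i \le j}(1 + x_ix_j),
\qquad
\Psi \coloneqq \prod_i (1+x_i)\prod_{i < j}(1 + x_ix_j) = \sum_M x^{r(M)},
\end{equation*}
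where~$M$ runs over the infinite symmetric binary matrices with finitely many ones.
Their logarithms are
\begin{align*}
\log\Phi &= \sum_{m \ge 1} \frac{p_m}{m} + \sum_{m \ge 1} (-1)^{m-1}\,\frac{p_m^2 + p_{2m}}{2m},
\\
\log\Psi &= \sum_{m \ge 1} (-1)^{m-1}\frac{p_m}{m} + \sum_{m \ge 1} (-1)^{m-1}\,\frac{p_m^2 - p_{2m}}{2m},
\end{align*}
and therefore~$\omega(\Phi) = \Psi$.

Write~$\Phi = \sum_\beta c_\beta s_\beta$.
For every~$n$, the restriction of~$\Phi$ to~$n$ variables is the character of~\eqref{eq:k}.
Hence all~$c_\beta \ge 0$, and~$c_\alpha > 0$.
By~(c) we have~$\Psi = \sum_\beta c_\beta s_{\beta^T}$, and by~(b) this series contains~$x^{\alpha^T}$.
\end{proof}

\subsection{Proof of the main theorem}

It remains to combine the three lemmas.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
In each internal degree~$\rH_\bullet(\bK)$ is a polynomial representation of~$\GL(V)$.
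Let~$\Sigma^\alpha V$ be one of its irreducible summands.
By Lemma~\ref{lem:cancel} the weight~$\alpha$ occurs in~$\bK'$,
so~$\alpha$ is the sequence of row sums of a symmetric binary matrix.
By Lemma~\ref{lem:transpose} the same is true of~$\alpha^T$.
Applying Lemma~\ref{lem:count} to both, we obtain
\begin{equation*}
\alpha \preceq \alpha^T \preceq \alpha.
\end{equation*}
Thus only symmetric diagrams occur.

Conversely, let~$\alpha \in \SYD_n$.
By Lemma~\ref{lem:count} the subcomplex of~$\bK'$ of weight~$\alpha$ is spanned by the single monomial~$u_{M_\alpha}$.
By Lemma~\ref{lem:cancel} the weight~$\alpha$ therefore has multiplicity one in~$\rH_\bullet(\bK)$.
It lies in the homological degree of~$u_{M_\alpha}$, which is~$(|\alpha| + \ld(\alpha))/2$.
Let~$\Sigma^\beta V$ be the irreducible summand containing this weight.
Then~$\alpha \preceq \beta$ by~(b).
Both diagrams are symmetric, so~(a) gives~$\beta \preceq \alpha$, and hence~$\beta = \alpha$.
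Thus~$\Sigma^\alpha V$ occurs exactly once, and
\begin{equation*}
\rH_i(\bK) \cong \bigoplus_{\substack{\alpha \in \SYD_n\\ |\alpha| + \ld(\alpha) = 2i}} \Sigma^\alpha V.
\end{equation*}
This vanishes for~$i > n(n+1)/2$, since~$\alpha$ fits in an $n \times n$ square.
The summand~$\Sigma^\alpha V$ has internal degree~$|\alpha|$,
so the resolution of Proposition~\ref{prop:ce} has the form~\eqref{eq:resolution}.
\end{proof}

\begin{example}
For~$n = 2$ there are eight monomials~$u_M$, and the only nonzero differential in~$\bK'$ is~$\delta(y_1y_2) = -e_{12}$.
The other six monomials
\begin{equation*}
1; \qquad y_1,\ y_2; \qquad e_{12}y_1,\ e_{12}y_2; \qquad e_{12}y_1y_2
\end{equation*}
give bases of~$\rH_0 = \kk$, $\rH_1 = V$, $\rH_2 = \Sigma^{2,1}V$, and~$\rH_3 = \Sigma^{2,2}V$.
\end{example}

\section{The Clifford--Koszul complex}

In~\cite{K25} Theorem~\ref{thm:main} is deduced from an exact sequence of sheaves, the {\sf Clifford--Koszul complex}.
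We now obtain that sequence as a consequence.
Only here do we use Pieri's rule~\cite[I, (5.16), (5.17)]{Mac}, in the following form:
if~$W$ is one of~$V$, $\bw2V$, $\Sym^2V$, then~$\Sigma^\beta V \otimes W$ is multiplicity free,
and all its summands~$\Sigma^\alpha V$ satisfy~$\beta \subset \alpha$.

\begin{corollary}[{\cite[Theorem~3.6]{K25}}]
\label{cor:ck}
The $\Cl_0$-modules
\begin{equation*}
\cG_i \coloneqq \bigoplus_{\substack{\alpha \in \SYD_n\\ |\alpha| + \ld(\alpha) = 2i}} \Sigma^\alpha V \otimes \Cl_{-|\alpha|}
\end{equation*}
form a $\PGL(V)$-equivariant exact sequence~$0 \to \cG_{n(n+1)/2} \to \dots \to \cG_0 \to 0$.
Every component of its differentials is a linear combination of compositions
\begin{equation*}
\Sigma^\alpha V \otimes \Cl_{-|\alpha|} \to
\Sigma^\beta V \otimes W \otimes \Cl_{-|\alpha|} \to
\Sigma^\beta V \otimes \Cl_{-|\beta|}
\end{equation*}
of a Pieri embedding and the multiplication by~$W \subset \bB$.
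Here~$\beta \subset \alpha$, and either~$|\alpha| - |\beta| = 1$ and~$W = V$,
or~$|\alpha| - |\beta| = 2$ and~$W$ is~$\bw2V$ or~$\Sym^2V$.
\end{corollary}

\begin{proof}
To a graded $\bB$-module~$N$ assign the sheaf of $\Cl_0$-modules associated with the $\bS$-module~$\bigoplus_s N_{2s}$.
This functor is exact, annihilates~$\kk$, and takes~$\bB(-m)$ to~$\Cl_{-m}$.
So it takes~\eqref{eq:resolution} to a $\GL(V)$-equivariant exact sequence with terms~$\cG_i$.
A scalar~$t$ acts by~$t^d$ on the degree~$d$ parts of~$\bF_i$ and of~$\bS \subset \bB$.
It therefore acts trivially on fractions of degree zero, and the action on~$\cG_i$ factors through~$\PGL(V)$.

A nonzero component of~$\bF_i \to \bF_{i-1}$ is given by an equivariant map~$\Sigma^\alpha V \to \Sigma^\beta V \otimes \bB_m$,
where~$m = |\alpha| - |\beta|$, and~$m \ge 1$ by minimality.
Since~$\bB_m$ is a quotient of~$V^{\otimes m}$, Pieri's rule gives~$\beta \subset \alpha$, and hence~$\ld(\beta) \le \ld(\alpha)$.
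Now the equality~$m + \ld(\alpha) - \ld(\beta) = 2$ forces~$m \le 2$.
Finally, $\bB_1 = V$ and~$\bB_2 = \bw2V \oplus \Sym^2V$ by~\eqref{eq:pbw},
and for each of these three spaces~$W$ an equivariant map~$\Sigma^\alpha V \to \Sigma^\beta V \otimes W$ is unique up to a scalar.
\end{proof}

\end{document}
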